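\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Nonlinear Phonon Scattering and Trapping by Breathers\\
in the Discrete Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering of finite-amplitude phonons by a one-site breather of the discrete nonlinear Schr\"odinger equation is solved at weak coupling $\epsilon$, without linearization and with all harmonics retained. Existence and uniqueness of the scattering state are proved, and the transmitted amplitude is obtained. For a phonon of amplitude $\sqrt\epsilon A$ next to the breather, it vanishes identically at a single frequency, $4\epsilon^2+6\epsilon^3A^2+O(\epsilon^4)$. Two breathers are then shown to trap a phonon for all time. For every small coupling and every number $L\ge2$ of sites between them, there are at least $\lfloor L/2\rfloor$ exact, exponentially localized two-frequency solutions with one frequency inside the phonon band.
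\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers are localized oscillations which a nonlinear lattice supports without any defect \cite{FW}. They exist because the phonon band is bounded, so that their frequencies can stay clear of it \cite{MA}. A breather also acts on the phonons around it, and so affects the transport of energy along the lattice.

This action has mostly been studied by linearizing about the breather \cite{CAF,KK}. For the discrete nonlinear Schr\"odinger (DNLS) equation, Lee, Ting and Kim \cite{LTK} related the band-edge transmission to the thresholds of localized modes. They also found a perfect reflection near the wave vector $k=\pi/2$ at weak coupling, and suggested that it might allow two breathers to confine a phonon. Flach, Miroshnichenko, Fleurov and Fistul \cite{FMFF} identified the reflection as a Fano resonance and solved the linear problem with the breather replaced by its central site; see Ref.~\cite{MFK} for a review.

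A phonon of finite amplitude generates infinitely many harmonics, deforms the breather and interacts with itself along the whole chain. Johansson and Aubry \cite{JA00,J01} treated the lowest nonlinear orders by perturbation theory. They found that the breather can grow or decay, and that these processes disappear for large breathers. Nonlinear Fano resonances \cite{MMFK} and trapping between two Fano mirrors \cite{Sad}, including tuning of the trapped state by its own intensity \cite{BS}, are known for single-frequency waves in waveguides with fixed defects. In the uniform DNLS chain, exact two-frequency breathers have been constructed when no harmonic lies in the band \cite{JA97,KW}, and on a constant background \cite{CJ}. To our knowledge, neither an exact perfect reflection at finite amplitude nor an exact trapped phonon has been established for this chain.

The purpose of this paper is to prove both at weak coupling. Theorem~\ref{t1} gives a nonlinear transmission law with exactly one zero. The phonon amplitude may be of order $\sqrt\epsilon$, at which its nonlinear frequency shift is a fixed fraction of the band width. Theorem~\ref{t2} gives the trapped states proposed in Ref.~\cite{LTK} as solutions of the full equation, uniformly in the distance between the breathers. The coupling does not have to be tuned. These states show that the non-resonance condition is not necessary for the existence of two-frequency DNLS breathers.

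\section{The Open-Channel Formulation}

We write the DNLS equation as
\begin{equation}\label{dnls}
\dot\psi_n=i\{|\psi_n|^2\psi_n+\epsilon(\psi_{n-1}+\psi_{n+1})\},\qquad n\in\mathbb Z,
\end{equation}
with $\epsilon>0$, and scale the breather frequency to one. The phonon band is $[-2\epsilon,2\epsilon]$. For a phonon frequency $\nu=\epsilon E$ we put
\begin{equation}\label{ansatz}
\psi_n(t)=e^{i\nu t}U_n\big((1-\nu)t\big),\qquad U_n(\theta)=\sum_m U_{n,m}e^{im\theta},
\end{equation}
so that
\begin{equation}\label{U}
\nu U_n-i(1-\nu)U_n'=|U_n|^2U_n+\epsilon(U_{n-1}+U_{n+1}).
\end{equation}
The harmonic $m$ has frequency $\nu+m(1-\nu)$. The breather is carried by $m=1$, and $m=2$ is the second channel of the linear theory. At weak coupling only $m=0$ is open. With $\av{\cdot}$ the average over $\theta$, let
\[
u_n=\av{U_n}=\sqrt\epsilon\,v_n,\qquad w_n=U_n-u_n .
\]
Where $w_n$ vanishes, Eq.~(\ref{U}) reduces to the equation for stationary waves,
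\begin{equation}\label{stat}
v_{n+1}+v_{n-1}=(E-|v_n|^2)v_n .
\end{equation}

The set of breather sites is either $S=\{0\}$ or $S=\{-L-1,0\}$ with $L\ge2$, and $d(n)$ is the distance from $n$ to $S$. Throughout, $\epsilon$ is sufficiently small and $C$ denotes constants independent of $\epsilon$, $n$ and $L$. We use the Banach algebra norms $\|U\|_s=\sum_m(1+|m|)^s|U_m|$, $s=0,1$.

\subsection{Elimination of the closed channels}

We first regard $u=(u_n)_{n\notin S}$ as given. The unknowns $Z$ are $w_n$ for $n\notin S$, and $U_n$ with $U_{n,1}$ real together with a real number $\kappa_n$ for $n\in S$. The \emph{closed system} consists of the harmonics $m\ne0$ of Eq.~(\ref{U}) for $n\notin S$, and of the whole of Eq.~(\ref{U}), with $i\kappa_ne^{i\theta}$ added on the right, for $n\in S$. Let $Z_0$ be the state with $U_n=e^{i\theta}$ on $S$ and all other unknowns zero. We measure $Z$ by the supremum over $n$ of the norms $\|\cdot\|_1$ and of $|\kappa_n|$. The following step uses the anticontinuum method of Refs.~\cite{MA,JA97}.

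\begin{lemma}\label{l1}
There are $\delta,\eta>0$, independent of $L$, such that for $\sup|u_n|,|\nu|,|\epsilon|<\delta$ the closed system has exactly one solution with $\|Z-Z_0\|<\eta$. It extends to a bounded holomorphic function of ${\rm Re}\,u$, ${\rm Im}\,u$, $\nu$, $\epsilon$ on a complex polydisc of fixed radius. There, for $n\notin S$,
\begin{equation}\label{decay}
\|w_n\|_1\le(C|\epsilon|)^{d(n)},
\end{equation}
and, if $h$ is supported in $\{d(n)\ge l\}$ with $l\ge1$,
\begin{equation}\label{local}
\|\partial_uZ\cdot h\|\le(C|\epsilon|)^l\sup|h_n| .
\end{equation}
\end{lemma}

\begin{proof}
At $(u,\nu,\epsilon)=0$ the state $Z_0$ is a solution, and the linearization acts on each site separately. Off $S$ it multiplies the harmonic $m\ne0$ by $m$. On $S$ it acts on a perturbation $(\phi_m,\bar\phi_{2-m})$, $m\ne1$, by the matrix
\[
\begin{pmatrix}m-2&-1\\-1&-m\end{pmatrix},\qquad\text{with determinant }-(m-1)^2 .
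\]
For $m=1$ it sends the real pair $(\phi_1,\kappa)$ to $-2\phi_1-i\kappa$. The inverse is therefore bounded from $\|\cdot\|_0$ to $\|\cdot\|_1$, uniformly in $L$. The system is polynomial in the real and imaginary parts of its variables, and the analytic implicit function theorem gives the first two assertions.

For $n\notin S$, the nonconstant part of $|U_n|^2U_n$ is bounded by $C(\delta+\eta)^2\|w_n\|_0$. Hence $\|w_n\|_1\le C|\epsilon|(\|w_{n-1}\|_0+\|w_{n+1}\|_0)$, and iteration gives Eq.~(\ref{decay}). Now differentiate the system in the direction $h$. The source term is $O(|h_n|\,\|w_n\|_0)$ off $S$ and $\epsilon(h_{n-1}+h_{n+1})$ on $S$. This gives Eq.~(\ref{local}).
\end{proof}

By uniqueness, $Z$ inherits the symmetries of the system. For real $u$, all Fourier coefficients are real and $\kappa_n=0$. For $u=0$, only the harmonic $m=1$ is present, and we recover the breather.

The closed channels act on the open one through
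\begin{equation}\label{gr}
g=\av{U_0},\qquad
r_n=\av{|U_n|^2U_n}-|u_n|^2u_n=2u_n\av{|w_n|^2}+\bar u_n\av{w_n^2}+\av{|w_n|^2w_n}.
\end{equation}
These vanish at $u=0$. By Eq.~(\ref{decay}), $r_n$ is divisible by $\epsilon^{2d(n)}$.

Let a superscript $(j)$ denote the coefficient of $\epsilon^j$ at fixed $u$ and $\nu$. At $\epsilon=0$ the linearization couples $m$ to $-m$ off $S$ and to $2-m$ on $S$, so it preserves the parity of $m$. The terms $w_{\pm1}^{(1)}$ are driven by $e^{i\theta}$ and contain only $m=\pm1$. The term $U_0^{(1)}=c+be^{2i\theta}$ obeys
\[
(\nu-2)c-\bar b=u_{-1}+u_1,\qquad \nu b+\bar c=0 .
\]
The sources of $U_0^{(2)}$ then contain only odd harmonics. It follows that
\begin{equation}\label{gexp}
g=\frac{\epsilon\nu(u_{-1}+u_1)}{(1-\nu)^2}+O(\epsilon^3),\qquad \av{|w_1|^2w_1}=O(\epsilon^4).
\end{equation}

We need such estimates in Lipschitz form. Fix $K\ge4$, to be chosen below, and put $\|u\|=\sup K^{-d(n)}|u_n|$. Let $F$ be one of the bounded holomorphic functions in Eq.~(\ref{gr}) or a remainder in Eq.~(\ref{gexp}). Suppose that it vanishes at $u=0$ and is divisible by $\epsilon^N$. Then, on a smaller polydisc,
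\begin{equation}\label{lip}
|F(u,\nu)-F(u',\nu')|\le(C\epsilon)^N\big(\|u-u'\|+\|u'\|\,|\nu-\nu'|\big).
\end{equation}
Indeed, take a direction $h$ supported in $\{d(n)\ge l\}$ with $\sup|h_n|\le1$. The derivative $\partial_uF\cdot h$ is bounded by Cauchy's estimate, and by Eq.~(\ref{local}) it is divisible by $\epsilon^{\max(N,l)}$. Schwarz's lemma in $\epsilon$ bounds it by $(C\epsilon)^{\max(N,l)}$. Summing over $l$ with the weight $K^l$ gives the first term. The same argument applies to $\partial_\nu F$, which also vanishes at $u=0$, and gives the second. If $F$ does not vanish at $u=0$, Eq.~(\ref{lip}) holds with $\|u'\|$ replaced by $1$.

\subsection{The far fields}

Orbits of Eq.~(\ref{stat}) can be unbounded, so we use a truncation, which will be removed at the end. Let $\beta$ be smooth and nondecreasing, with $\beta(s)=s$ for $s\le4$ and $\beta(s)=5$ for $s\ge6$. Put $f(v)=(E-\beta(|v|^2))v$, and choose $K$ so that $f$ has Lipschitz constant at most $K/4$ for $|E|\le2$. Let $\chi$ be the radial projection onto the disc of radius $2$. Define $G=\epsilon^{-1/2}g$ and $R_n=\epsilon^{-3/2}r_n$, evaluated at $u_n=\sqrt\epsilon\,\chi(v_n)$ and $\nu=\epsilon E$. The remaining equations are
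\begin{equation}\label{open}
v_{n+1}+v_{n-1}=f(v_n)-R_n,\qquad v_0=G .
\end{equation}
For one breather we impose them at all $n\ne0$.

For two breathers we fix a parity $\sigma=\pm1$, put $H=\lceil L/2\rceil$, and take the $v_n$ with $n\ge-H$ as unknowns. In evaluating $G$ and $R_n$, we extend them to $n<-H$ by $v_{-L-1-n}=\sigma v_n$. We impose Eq.~(\ref{open}) for $n>-H$, $n\neq0$. The equation at $n=-H$ is postponed to Sec.~\ref{trap}.

We use $A=v_{-1}$ and $B=v_1$ as data, with $|A|,|B|,|E|\le2$. The symbol $O_N$ denotes a function of $(A,B,E)$ which vanishes at $A=B=0$ and whose increments are bounded by
\[
C\epsilon^N\big(|A-A'|+|B-B'|+(|A'|+|B'|)|E-E'|\big).
\]

\begin{lemma}\label{l2}
For given $(A,B,E)$, Eq.~(\ref{open}) has exactly one solution with $\|v\|<\infty$, and it is $O_0$ in this norm. There is a unique solution $q$ of $q_{n+1}+q_{n-1}=f(q_n)$, the right far field, with
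\begin{equation}\label{shadow}
|v_n-q_n|\le(C\epsilon)^{2n+1}(|A|+|B|),\qquad n\ge0 .
\end{equation}
It satisfies
\begin{equation}\label{match}
q_1=B+O_3,\qquad q_0=\epsilon^2E(A+B)+\lambda B+\lambda'\bar B+O_3,
\end{equation}
where $\lambda$, $\lambda'$ and their Lipschitz constants in $(A,B,E)$ are $O(\epsilon)$. For one breather, the left far field $p_n$, $n\le0$, obeys the mirror image of these statements.
\end{lemma}

\begin{proof}
Solve each equation in (\ref{open}) for the value farther from the origin, keeping $v_{-1}=A$ and $v_1=B$. This defines a map of $v$. By Eq.~(\ref{lip}), its Lipschitz constant in $\|\cdot\|$ is at most $1/4+K^{-2}+C\epsilon<1/2$. It fixes $v=0$ when $A=B=0$, and its Lipschitz constant in $E$ is at most $C\|v\|$. The first assertion follows. Moreover $R_n=O_{2|n|-1}$, with constant $C^{|n|}$.

Put $T(x,y)=(y,f(y)-x)$ and $X_n=(v_n,v_{n+1})$. Then $T^{-1}X_n=X_{n-1}+(R_n,0)$. Define
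\begin{equation}\label{series}
(q_0,q_1)=\lim_{n\to\infty}T^{-n}X_n
=X_0+\sum_{n\ge1}\big[T^{1-n}\big(X_{n-1}+(R_n,0)\big)-T^{1-n}X_{n-1}\big].
\end{equation}
The first and second derivatives of $T^{-n}$ in $X$ are bounded by $C^n$, and the mixed derivative in $X$ and $E$ by $C^n(1+|X|)$. Since $|X_n|\le C^n\|v\|$, the $n$th term of the series is bounded by $C^n|R_n|$ and is $O_{2n-1}$ with constant $C^n$. Thus the series converges, and $(q_0,q_1)=(G+R_1,B)+O_3$. Equations (\ref{gr}) and (\ref{gexp}) now give Eq.~(\ref{match}), with $\lambda=2\av{|w_1|^2}/\epsilon$ and $\lambda'=\av{w_1^2}/\epsilon$.

The same series, started at $X_n$, gives Eq.~(\ref{shadow}). Two distinct orbits of $T$ cannot approach each other at that rate, because $T^{-1}$ has a Lipschitz constant independent of $\epsilon$.
\end{proof}

We call a solution of Eq.~(\ref{U}) \emph{admissible} if $U_{n,1}$ is real on $S$, $\|Z-Z_0\|<\eta$, and $|v_n|\le3/2$ for all $n$. The truncation does not affect such a solution, and its far fields solve Eq.~(\ref{stat}).

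\section{The Scattering Problem}

Consider one breather and a phonon incident from the left. As usual in nonlinear transmission problems \cite{DLS,HT}, we require the right far field to be a single outgoing wave,
\begin{equation}\label{out}
q_n=\tau e^{ikn},\qquad 2\cos k=E-|\tau|^2,\qquad 0<k<\pi .
\end{equation}
Changes of the global phase and of the origin of time allow us to take $A\ge0$ and $U_{0,1}>0$.

\begin{theorem}\label{t1}
Fix $1\le E_*<2$. There are $\epsilon_0,A_0>0$ such that, for $0<\epsilon<\epsilon_0$, $0<A\le A_0$ and $|E|\le E_*$, Eq.~(\ref{U}) has exactly one admissible solution with $S=\{0\}$ and $v_{-1}=A$ which satisfies Eq.~(\ref{out}). Its transmitted amplitude is
\begin{equation}\label{law}
\tau=\epsilon^2A\,\big(E-E_F(A)\big)\big(1+O(\epsilon)\big),
\end{equation}
uniformly in $A$ and $E$, where
\begin{equation}\label{EF}
\epsilon E_F(A)=4\epsilon^2+6\epsilon^3A^2+O(\epsilon^4).
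\end{equation}
In particular, the reflection is perfect if and only if $E=E_F(A)$. In that case $\psi_n(t)$ decays exponentially as $n\to+\infty$, uniformly in $t$. As $n\to-\infty$ it approaches $\sqrt\epsilon\,p_ne^{i\nu t}$, where $p$ is a real, bounded, nondecaying solution of Eq.~(\ref{stat}).
\end{theorem}

We first locate the perfect reflection in the truncated problem, and then show that the incident wave stays bounded. The expansion (\ref{EF}) is derived in Sec.~\ref{pert}.

\begin{lemma}\label{l3}
For either choice of $S$ and for $0<A\le2$, there is exactly one real pair $(B,E)\in[-2,2]^2$ for which $q\equiv0$. It is continuous in $A$, with $B=O(\epsilon^3A)$ and $E=E_F(A)=O(\epsilon)$.
\end{lemma}

\begin{proof}
For real data all quantities are real. By Eq.~(\ref{match}), the equation $q_1=0$ is a contraction for $B$. Its solution, and the Lipschitz constant of that solution in $E$, are $O(\epsilon^3A)$. Substitution gives $q_0=\epsilon^2EA+F(A,E)$, where $F$ and its Lipschitz constant in $E$ are $O(\epsilon^3A)$. The equation $E=-F/(\epsilon^2A)$ is then a contraction with constant $O(\epsilon)$.
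\end{proof}

For the boundedness we use Moser's small twist theorem \cite{Moser,Ortega} in the following form. Let $\gamma(I)$ be smooth, with $\gamma'\ne0$ on $[1,2]$. Consider a smooth map of the annulus $1\le I\le2$,
\begin{equation}\label{twist}
(\varphi,I)\mapsto\big(\varphi+\alpha+\mu[\gamma(I)+F_1],\ I+\mu F_2\big),\qquad 0<\mu\le1,
\end{equation}
such that every closed curve going around the annulus meets its image. If $F_1$ and $F_2$ are small enough in a fixed $C^s$ norm, independently of $\mu$, then there is an invariant curve going around the annulus.

\begin{lemma}\label{l4}
For each $\rho>0$ there is $\rho'>0$ such that every complex solution of Eq.~(\ref{stat}) with $|E|\le E_*$ and $|v_0|,|v_{-1}|\le\rho'$ satisfies $|v_n|\le\rho$ for all $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
We use the known reduction of Eq.~(\ref{stat}) to a planar map \cite{DLS,HT}. The flux $J={\rm Im}(\bar v_{n-1}v_n)$ is constant. The variables $P=|v_{n-1}|^2$, $Q=|v_n|^2$ and $W={\rm Re}(\bar v_{n-1}v_n)$ obey
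\[
P'=Q,\qquad Q'=(E-Q)^2Q-2(E-Q)W+P,\qquad W'=(E-Q)Q-W .
\]
This map preserves volume and $PQ-W^2=J^2$. At fixed $J$ it is therefore a homeomorphism $M_{E,J}$ of the plane $(\xi,\xi')=(P-Q,2W)$ which preserves the measure $d\xi\,d\xi'/(P+Q)$, where $P+Q=(\xi^2+\xi'^2+4J^2)^{1/2}$. Away from the origin it is analytic in its arguments and in $(E,J)$. For $J=0$ it is the real map $M(x,y)=(y,Ey-y^3-x)$ modulo $(x,y)\to-(x,y)$.

Fix $E_0=2\cos k_0$ with $|E_0|\le E_*$, and consider $M$ at $E=E_0$. If $E_0\ne0$, there are no quadratic terms and $k_0\ne0,\pi/2,\pi$. An odd change of variables then gives the Birkhoff form $z\mapsto ze^{i(k_0+c|z|^2)}+O(|z|^5)$. Here $c\ne0$, because a real wave of small amplitude $a$ has $2\cos k=E_0-3a^2/4$ to leading order. Setting $|z|^2=\mu I$ gives Eq.~(\ref{twist}) with $F_1,F_2=O(\mu)$.

If $E_0=0$, we rescale $(x,y)$ by $\sqrt\mu$ and find
\[
-M^2(x,y)=(x+\mu y^3,\ y-\mu x^3)+O(\mu^2).
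\]
Up to $O(\mu^2)$, this is the time-$\mu$ flow of the Hamiltonian $(x^4+y^4)/4$, whose frequency is strictly increasing in the action. Its action-angle variables again give Eq.~(\ref{twist}) with $F_1,F_2=O(\mu)$; compare Ref.~\cite{AE}.

In both cases the change of sign adds $\pi$ to the angle, so the form (\ref{twist}) passes to the quotient. Fix $\mu$ so small that the twist theorem applies with a margin, and that $P+Q<\rho^2/2$ on and inside the annulus for $J=0$. For $(E,J)$ close to $(E_0,0)$, the map $M_{E,J}$, or its square if $E_0=0$, still meets the smallness condition. It has the intersection property because it preserves the measure above. Hence it has an invariant curve, and the disc bounded by that curve is invariant in both directions. Small initial data have small $J$ and lie in this disc, so $P+Q\le\rho^2$ along the orbit. For the square of the map, the pairs $(v_{2n-1},v_{2n})$ already cover all sites. Compactness of $[-E_*,E_*]$ completes the proof.
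\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Condition (\ref{out}) is equivalent to $q_1=e^{ik}q_0$ with $2\cos k=E-|q_0|^2$. We write it as
\[
B=(B-q_1)+e^{ik}q_0 .
\]
By Eq.~(\ref{match}), $q_0=O(\epsilon)$, so $k$ is a smooth function of $E-|q_0|^2$. The right-hand side is a contraction of the disc $|B|\le2$, with constant $O(\epsilon)$. Thus $B$ is unique, and both $B$ and its Lipschitz constant in $E$ are $O(\epsilon^2A)$. It follows that
\[
\tau=q_0=\epsilon^2EA+F(A,E),
\]
where the Lipschitz constant of $F$ in $E$ is $O(\epsilon^3A)$. At $E=E_F(A)$, uniqueness shows that the solution is the real one of Lemma~\ref{l3}, for which $\tau=0$. Subtracting this value gives Eq.~(\ref{law}).

We now remove the truncation. The left far field has $p_{-1}=A(1+O(\epsilon^3))$ and $p_0=O(\epsilon A)$. By Lemma~\ref{l4}, we can choose $A_0$ independently of $\epsilon$ so that $|p_n|\le1$ for all $n$. Equation (\ref{shadow}) and its mirror image then give $|v_n|\le3/2$ everywhere. If $p_n$ tended to zero, Lemma~\ref{l4}, applied far to the left with arbitrarily small $\rho$, would give $p\equiv0$. This is impossible since $p_{-1}\ne0$.

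It remains to show that $\kappa_0=0$. Multiply the equation at site $n$ by $\bar U_n'$, average, and take the real part. The on-site terms drop out. The coupling gives $\epsilon(\mathcal J_n-\mathcal J_{n-1})$, where $\mathcal J_n={\rm Re}\av{U_{n+1}\bar U_n'}$. By Eq.~(\ref{decay}), $\mathcal J_n\to0$ as $|n|\to\infty$. Summation over $n$ leaves $\kappa_0U_{0,1}=0$, and hence $\kappa_0=0$. We have therefore solved Eq.~(\ref{U}).

Every admissible solution solves the truncated problem, which gives uniqueness. The asymptotic statements follow from Eqs.~(\ref{decay}) and (\ref{shadow}).
\end{proof}

\section{Perturbative Calculations}\label{pert}

We now compute $E_F(A)$ for the solution of Lemma~\ref{l3}, with $0<A\le2$. Put $x=u_{-1}=\sqrt\epsilon A$ and $s=x^2$. We already know that $\nu=O(\epsilon^2)$.

Since $q\equiv0$, Eq.~(\ref{shadow}) gives $|v_n|\le(C\epsilon)^{2n+1}A$ for $n\ge1$. Equations (\ref{gr}) and (\ref{lip}) then give $|R_n|\le(C\epsilon)^{3n-1}A$ for $n\ge2$. Inserting this in Eq.~(\ref{series}), we find $u_1=O(\epsilon^5x)$ and
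\begin{equation}\label{cond}
g+\epsilon^{-1}\Gamma=O(\epsilon^5x),\qquad \Gamma=\av{|w_1|^2w_1}.
\end{equation}

For one breather, the parity argument before Eq.~(\ref{gexp}) can be continued. The first nonzero coefficient of $w_{\pm2}$ is $w^{(2)}_{\pm2}$, which contains only odd harmonics. By induction, $w^{(j)}_{\pm1}$ contains only harmonics $m\equiv j\pmod2$ for $j\le3$, and $U_0^{(j)}$ only harmonics $m\equiv j+1\pmod2$ for $j\le4$. Hence $g^{(4)}=\Gamma^{(5)}=0$. By Eqs.~(\ref{gexp}) and (\ref{lip}), Eq.~(\ref{cond}) becomes
\begin{equation}\label{cond2}
\epsilon\nu x+\epsilon^3\big(g^{(3)}+\Gamma^{(4)}\big)=O(\epsilon^5x),
\end{equation}
where the two coefficients may be evaluated at $u_1=\nu=0$. For two breathers the same equation holds with error $O(\epsilon^4x)$. The second breather can only add odd harmonics to $w^{(2)}_{-1}$, and these do not enter $g^{(3)}$ or $\Gamma^{(4)}$.

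At first order,
\[
U_0^{(1)}=-xe^{2i\theta},\qquad w_1^{(1)}=e^{i\theta},\qquad w_{-1}^{(1)}=a_+e^{i\theta}+a_-e^{-i\theta},
\]
with $(1-2s)a_+-sa_-=1$ and $sa_++(1+2s)a_-=0$. Thus $a_+=1+2s+O(s^2)$ and $a_-=-s+O(s^2)$.

At second order, the harmonics $c_m$ of $U_0^{(2)}$ obey
\[
-2c_1=2s+1+a_+,\qquad c_3-c_{-1}=s,\qquad -3c_{-1}-c_3=a_- .
\]
These give $c_1=-1-2s+O(s^2)$ and $c_3=s+O(s^2)$. On the right of the breather, $w_1^{(2)}=-(x/2)e^{2i\theta}$. On the left, the harmonics $m=\pm2$ of $w^{(2)}_{-1}$, denoted by $b_\pm$, obey
\[
(2-2s)b_+-sb_-=-x+x(a_+^2+2a_+a_-),\qquad
-(2+2s)b_--sb_+=x(a_-^2+2a_+a_-),
\]
so that $b_+=x(s+O(s^2))$.

At third order, the harmonic $m=2$ at the breather site reads
\[
-g^{(3)}=-x(4c_1+2c_3+s)+b_+-\frac x2=x\Big(\frac72+6s+O(s^2)\Big).
\]
Finally, $\Gamma^{(4)}=\av{(w_1^{(1)})^2\bar w_1^{(2)}}=-x/2$. Since $s=\epsilon A^2$, Eq.~(\ref{cond2}) yields Eq.~(\ref{EF}) for one breather. For two breathers it yields
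\begin{equation}\label{EF2}
\epsilon E_F(A)=4\epsilon^2+O(\epsilon^3).
\end{equation}

The linear theory corresponds to $A\to0$. The incident plane wave then has modulus $A(1+O(\epsilon))/(2\sin k)$, and Eq.~(\ref{law}) gives the transmission coefficient
\[
|t|^2=16\epsilon^4\sin^2k\,\big(\cos k-2\epsilon+O(\epsilon^3)\big)^2\big(1+O(\epsilon)\big).
\]
Away from $k=\pi/2$, the leading term is the value $4\epsilon^4\sin^22k$ found in Ref.~\cite{FMFF}; Ref.~\cite{LTK} has $2$ in place of $4$. The one-site approximation of Ref.~\cite{FMFF} places the zero at $\nu=-\epsilon^2+O(\epsilon^4)$. The breather tails move it to the other side of the band center, to $4\epsilon^2+O(\epsilon^4)$. A shift due to the tails was observed numerically in that work.

\section{The Trapping Problem}\label{trap}

A trapped phonon must be perfectly reflected at both ends and must also fit into the cavity. The first condition fixes its frequency. We shall meet the second by varying its amplitude.

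\begin{theorem}\label{t2}
There are $\epsilon_1,c>0$, independent of $L$, with the following property. Let $0<\epsilon<\epsilon_1$ and $L\ge2$. For each integer $j$ with $(L+1)/2<j\le L$, Eq.~(\ref{dnls}) has a solution of the form (\ref{ansatz}) which is admissible with $S=\{-L-1,0\}$ and satisfies:
\begin{enumerate}
\item[(i)] $\nu=4\epsilon^2+O(\epsilon^3)$, which lies strictly inside the phonon band;
\item[(ii)] $\sup_t|\psi_n(t)|\le(C\epsilon)^{d(n)}$ for $n>0$ and for $n<-L-1$;
\item[(iii)] the component of frequency $\nu$ is real, has parity $(-1)^{j+1}$ about the middle of the cavity, and obeys $u_{-1}\ge c\sqrt{\epsilon/L}$.
\end{enumerate}
These $\lfloor L/2\rfloor$ solutions are distinct modulo changes of the global phase and of the origin of time.
\end{theorem}

\begin{proof}
Put $\sigma=(-1)^{j+1}$ and take the family of Lemma~\ref{l3}, with $0<A\le2$. By Eq.~(\ref{EF2}), $0<E=O(\epsilon)$. Write $x_l=v_{-l}$ for $0\le l\le H$, and define an auxiliary value $x_{H+1}$ by the postponed equation. Then
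\begin{equation}\label{cav}
x_{l+1}+x_{l-1}=f(x_l)-R_{-l}\quad(1\le l\le H),
\end{equation}
with $x_1=A$, $x_0=O(\epsilon^3A)$ and $|R_{-l}|\le(C\epsilon)^{2l-1}A$. We shall choose $A$ so that $x_{H+1}$ agrees with the extension of parity $\sigma$.

\emph{The phase of the cavity wave.}
We use a discrete Pr\"ufer angle. Put $\zeta_l=x_{l+1}+ix_l$, so that
\[
\zeta_l=i\zeta_{l-1}+f(x_l)-R_{-l}.
\]
Join $\zeta_{l-1}$ to $\zeta_l$ by a quarter turn about the origin, followed by a horizontal segment. Since ${\rm Im}(i\zeta_{l-1})=x_l$ and $|f(x_l)|\le6|x_l|$, every point of the segment has modulus at least $|\zeta_{l-1}|/7-|R_{-l}|$. As $|\zeta_0|\ge A$ and $|R_{-l}|\le14^{-l}A$, induction bounds this below by $14^{-l}A$. The argument can therefore be followed continuously along the path, starting from $\arg\zeta_0\approx0$.

For $L=2H$, let $\Phi=\arg\zeta_H+\pi/4$. For $L=2H-1$, let $\Phi$ be the argument at the midpoint of the last segment, which is $(x_{H+1}-x_{H-1})/2+ix_H$. In both cases $\Phi$ is continuous in $A$.

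\emph{Small amplitude.}
Write $E=2\cos k$, so that $k=\pi/2-O(\epsilon)$ and $k<\pi/2$. The linear part of Eq.~(\ref{cav}) has the Green function $\sin kl/\sin k$, which is bounded by $2$. Take $A=c/\sqrt L$ with $c$ small. Variation of constants and induction on $l$ give
\[
x_l=A\big[\sin kl/\sin k+O(\epsilon+c^2)\big],\qquad
\zeta_l=A\big[e^{ikl}+O(\epsilon+c^2)\big],
\]
uniformly in $l$ and $L$. The horizontal segments have length $O(\epsilon+c^2)A$, so that $\arg\zeta_l=kl+O(\epsilon+c^2)$. Since $k<\pi/2$ and $j\ge(L+2)/2$,
\[
\Phi\le(L+1)\frac\pi4+C(\epsilon+c^2)<\frac{j\pi}2 .
\]

\emph{Large amplitude.}
Take $A=2$. We have $\beta(x^2)\ge4$ for $|x|\ge2$. Equation (\ref{cav}) shows by induction that the $x_l$, $l\ge1$, alternate in sign, with $|x_{l+1}|\ge2|x_l|$. Each horizontal segment stays in an open half-plane, and hence
\[
l\pi-\pi/4<\arg\zeta_l<l\pi\qquad(1\le l\le H).
\]
For $L=2H$ this gives $\Phi>H\pi=L\pi/2$. For $L=2H-1$, the last midpoint equals $(-1)^H[(|x_{H+1}|-|x_{H-1}|)/2-i|x_H|]$, so that $\Phi>H\pi-\pi/2=L\pi/2$.

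\emph{Matching in the middle.}
By continuity, $\Phi=j\pi/2$ for some $A$ between $c/\sqrt L$ and $2$. For even $L$, this means that $x_{H+1}=\sigma x_H$. For odd $L$, it means that $x_{H+1}=x_{H-1}$ if $\sigma=1$, and that $x_H=0$ if $\sigma=-1$. In each case the extended sequence $v$ has exactly the parity $\sigma$. The uniqueness in Lemma~\ref{l1} then gives
\[
U_{-L-1-n}(\theta)=U_n(\theta)\quad(\sigma=1),\qquad
U_{-L-1-n}(\theta)=-U_n(\theta+\pi)\quad(\sigma=-1).
\]
For odd $L$ and $\sigma=-1$, this symmetry forces $R_{-H}=0$, so that Eq.~(\ref{cav}) gives $x_{H+1}=-x_{H-1}$. Thus $x_{H+1}$ agrees with the extension in all cases. The open-channel equations hold for $n\ge-H$, and by symmetry on the whole chain.

\emph{Removal of the truncation.}
Let $m_*$ be the largest value of $|v_n|$ in the cavity. If $m_*>3/2$, the equation at a site where it is attained gives $(9/4-E)m_*\le2m_*+C\epsilon$, which is impossible. Outside the cavity, $v_n$ is small by Eq.~(\ref{shadow}). The truncation is therefore inactive. The multipliers $\kappa_n$ vanish because $u$ is real, so we have a solution of Eq.~(\ref{dnls}).

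Statement (i) is Eq.~(\ref{EF2}), statement (ii) follows from Eqs.~(\ref{decay}) and (\ref{shadow}), and (iii) holds by construction. A change of the global phase or of the origin of time multiplies $v$ by a constant phase. The sequence $v$, normalized by $v_{-1}>0$, determines $\Phi$. Hence different $j$ give different solutions.
\end{proof}

The phase of the trapped wave advances by $2\Phi=j\pi$ across the cavity, so its mean wave vector is $j\pi/(L+1)$. As $L$ varies, these values fill the interval $(\pi/2,\pi)$ densely, although the linear theory has a perfect reflection only near $\pi/2$. The self-interaction of each wave brings its frequency to that of the mirrors.

The simplest case is $L=j=2$. Equation (\ref{cav}) with $x_2=-x_1$ gives $A=1+O(\epsilon)$. The solution is then
\[
(\psi_{-3},\psi_{-2},\psi_{-1},\psi_0)=\big(e^{it},\,-\sqrt\epsilon\,e^{i\nu t},\,\sqrt\epsilon\,e^{i\nu t},\,e^{it}\big)+O(\epsilon),
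\]
uniformly in time, with exponentially decaying tails on both sides.

\section{Conclusion}

In conclusion, the perfect reflection of phonons by a DNLS breather has been shown to be an exact property of the nonlinear chain. At weak coupling, all closed channels were eliminated and the transmitted amplitude was found for incident waves of finite amplitude. It has a single zero, whose position was computed together with its leading dependence on the amplitude. Two breathers were proved to confine a phonon without radiation, for all small couplings and all cavities of at least two sites. The resulting states are quasiperiodic for irrational $\nu$ and periodic for rational $\nu$.

The constants $\epsilon_0$, $\epsilon_1$ and $A_0$ have not been made explicit, and the perfect transmission found in Ref.~\cite{LTK} at stronger coupling is not covered. For $\epsilon\ge1/6$, the frequency $2\nu-1$ of the harmonic $m=-1$ can enter the band, and the inelastic processes of Ref.~\cite{JA00} must then be considered. The stability of the solutions is also left open. Extended standing waves of small amplitude are generally unstable \cite{MJKA}, so short cavities are the natural first case to examine.

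\end{document}
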